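# The shortest delay time that generates chaos in a chemical reactor with recycle

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is proved that an arbitrarily small delay in the recycle loop can generate chaos in a non-adiabatic reactor with axial dispersion and Arrhenius kinetics. Let Λ bound the rates of reaction and heat exchange. A well-mixed reactor has neither chaotic nor quasi-periodic solutions if the delay is at most (ln Λ)/(4Λ). For large Λ, an open set of such reactors has positive topological entropy for every delay above C(ln Λ)/Λ, with a lower bound independent of the delay. The order of the shortest delay that generates chaos is thus determined. A planar model is treated first, and the reactor is then reduced to it.

## 1. Introduction

The transport time in a recycle loop is usually short and is often left out of reactor models. Berezowski [1] found by simulation that this can conceal chaos. For one set of parameters his reactor oscillates periodically at zero delay and chaotically for delays $\tau_d>0.06$, measured in residence times. This result, like the earlier one on homogeneous tubular reactors [2], is numerical. It leaves open whether the chaos can be proved and how short the responsible delay can be.

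Analytical studies of the tank reactor with delayed recycle [3], [4] concern stability and Hopf bifurcations. Chaos has been proved for delay equations with specially constructed feedback [5] and recently, with computer assistance, for the Mackey–Glass equation near one parameter point [6]. Canard oscillations, which follow a repelling slow curve [7], [8], were established for delay equations by Krupa and Touboul [9]. Their complex regimes occur when the product of feedback gain and delay exceeds one. We know of no proof of chaos for the reactor of [1].

The present work gives such a proof, without computation. **For every sufficiently small $\tau_*$ there is an open set of reactors that are non-chaotic for $0\le\tau_d\le c\tau_*$ and chaotic for all $\tau_d\ge\tau_*$**, where $c>0$ does not depend on $\tau_*$. In particular, the product of gain and delay may be arbitrarily small. Chaos means positive topological entropy throughout.

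Several known ideas are used. The exclusion of chaos adapts the small-delay argument of Ryabov and Driver [10] (see also [11]) and the large-diffusion argument of [12]. The limiting oscillator is that of Sal'nikov [13]. Canards served as the source of stretching in Haiduc's proof for the periodically forced van der Pol equation [14]. The control of drifting phases below resembles the covering argument for blenders [15].

## 2. Transition from a planar oscillator to a model with delay

Let $z=(s,y)$ and $u=y-g(s)$, and let the subscript $\ell$ denote the value at time $t-\ell$. Consider

$$\dot s=1-\eta^{-1}b(s,u)\,u+\varepsilon p,\qquad \dot y=g'(s)+\varepsilon q, \tag{1}$$

$$p=p_1(s,s_\ell)+R_1,\qquad q=f\,(y_\ell-y_0)-y+\eta\,q_1(s,s_\ell)+R_2 . \tag{2}$$

It follows that

$$\dot u=\eta^{-1}au+\varepsilon Q,\qquad a=g'(s)\,b,\qquad Q=q-g'(s)\,p. \tag{3}$$

Fix $f>0$ and $\ell_0>0$. In the box $\mathcal B=\{|s|\le2\ell_0,\ |y|\le3g''(0)\ell_0^2\}$ we assume the following, uniformly in $\eta$.

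- **(A1)** $g(0)=g'(0)=0$ and $|g''/g''(0)-1|\le0.01$. Both $g''(0)$ and $b$ exceed a positive constant.
- **(A2)** $g$ is bounded in $C^3$, and $b,p_1,q_1$ are bounded in $C^1$. The second derivatives of $b$ are $O(1/\eta)$.
- **(A3)** $R_1,R_2$ are $C^1$ functionals of the past $z(t+\cdot)|_{(-\infty,0]}$ in the supremum norm. They and their derivatives are bounded by $\varepsilon$.

For $\varepsilon=0$ the curve $u=0$ is a canard: it attracts for $s<0$ and repels for $s>0$. Choose $c_1>0$ with $|a|\ge2c_1|s|$, put $c_0=c_1\ell_0^2/100$ and $r=\ell_0/100$, and let

$$e^{-c_0/\eta}<\varepsilon<e^{-c_0/(2\eta)},\qquad 0.2<\frac{y_0}{g''(0)r^2}<0.4. \tag{4}$$

For $\ell\ge\ell_0$ put $N=\lfloor\ell/\ell_0\rfloor$ and $P=\ell/N\in[\ell_0,2\ell_0)$. All constants below are independent of $\ell$, $\varepsilon$, $y_0$, $\eta$ and the cycle number. The symbol $o(1)$ refers to $\eta\to0$, and $\asymp$ denotes equality up to bounded positive factors.

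**Proposition.** *Let $\eta$ be sufficiently small. For every $\ell\ge\ell_0$ and every integer $k\ge1$ there are $2^{Nk}$ functions $z:\mathbb R\to\mathcal B$, with Lipschitz constant $O(1/\eta)$, that solve (1) for $t\ge2\ell_0$. Any two of them differ in $s$ by at least $r/2$ somewhere in $[0,3k\ell]$.*

The solutions constructed below pass through $s=0$ when $y_\ell$ is close to $y_0$. This happens twice in each delayed cycle, which provides a binary choice. We first describe the jump that closes a cycle. For $s_0>0$ define $s^*<0$ by $g(s^*)=g(s_0)$. By (A1), $0.98\le|s^*|/s_0\le1.02$.

**Lemma 1.** *Let $\varepsilon=0$, $s(0)=s_0\in[0.4\ell_0,1.2\ell_0]$ and $u(0)=\eta^3$. There is a constant $K$ such that at time $K\eta|\ln\eta|$*

$$0<u\le\eta^7,\quad s=s^*+o(1),\quad \frac{\partial u}{\partial s_0}=O(\eta^6),\quad \frac{\partial s}{\partial s_0}=\frac{g'(s_0)}{g'(s^*)}+o(1).$$

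*Proof.* On such a time interval $u>0$ and $y=g(s_0)+o(1)$, so $s^*-o(1)\le s\le s_0+o(1)$. While $s\ge s_0/2$, the variable $u$ grows at an exponential rate at least $c/\eta$. Hence $s$ reaches $s_0/2$ within time $C\eta|\ln\eta|$, with $C$ independent of $K$. In the strip $s^*/2\le s\le s_0/2$ we have $u\ge c$ and $\dot s\le-c/\eta$. The strip is therefore crossed once, in time $O(\eta)$. Afterwards $u$ decays at a rate at least $c/\eta$. A large $K$ gives the first two assertions.

Let $\zeta_s,\zeta_y,\zeta_u$ be the derivatives with respect to $s_0$. Put $\chi=\zeta_u/u$ and $M=\sup|\zeta_y|$. Outside the strip, $\zeta_s=(\zeta_y-u\chi)/g'(s)$, and (3) gives

$$|\dot\chi|\le C\eta^{-1}(M+u|\chi|),\qquad\chi(0)=0.$$

The first equation of (1) gives $\int u\,dt=O(\eta)$. Inside the strip the variations grow by a bounded factor. Gronwall's inequality thus yields $|\chi|+|\zeta_s|\le CM|\ln\eta|$ throughout. Since $\dot\zeta_y=g''\zeta_s$, we obtain $\zeta_y=g'(s_0)+O(M\eta\ln^2\eta)$. So $M=O(1)$, and the last two assertions follow. ∎

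Define the windows and phases

$$t_k=kP-P/4,\qquad J_k=[t_k,\,kP+P/4],\qquad \vartheta_k=-P/4-s(t_k).$$

If $|u|\le\eta^3$ on $J_k$, then on this window

$$s=t-kP-\vartheta_k+O(\eta^2),\qquad\dot s=1+O(\eta^2),\qquad\dot y=g'(s)+O(\varepsilon). \tag{5}$$

We use initial histories on $(-\infty,t_1]$ that depend on a parameter $\lambda\in I_1=[-3r,3r]$. Put $s=t-kP$ on $J_k$ for $k\le0$ and $s(t_1)=-P/4-\lambda$. Interpolate $s$ linearly in the gaps and put $y=g(s)$. Then (5) holds for $k\le0$ with $\vartheta_k=0$, and $\vartheta_1=\lambda$.

A compact interval $I\subset I_1$ is said to be *of level $j$* if the following conditions hold on it.

- **(a)** The solution stays in $\mathcal B$ up to $t_j$, and $|u(t_j)|\le\varepsilon$. For $k<j$ we have $|\vartheta_k|\le3r$, and $|u|\le\eta^3$ on $J_k$.
- **(b)** The map $\vartheta_j:I\to[-3r,3r]$ is a $C^1$ diffeomorphism.
- **(c)** Let $\partial$ denote differentiation with respect to $\vartheta_j$ at fixed $t$. Then $|\partial z|\le\eta$ up to the end of $J_{j-1}$, $|\partial z|\le\varepsilon^{-1/4}$ up to $t_j$, and $|\partial u(t_j)|\le\eta^3$.

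The interval $I_1$ is of level 1. Call the sign $\pm$ *admissible* for an interval of level $j$ if $\pm\vartheta_{j-N}\le2r$ throughout it. By (c), $\vartheta_{j-N}$ varies by at most $6r\eta$, so at least one sign is admissible.

**Lemma 2.** *For each admissible sign, an interval of level $j$ contains an interval of level $j+1$ on which $\Delta=\vartheta_j-\vartheta_{j-N}$ satisfies $r/2\le\pm\Delta\le r$.*

*Proof.* We have $\partial\Delta=1+O(\eta)$. By admissibility we may restrict to a subinterval on which $\pm\Delta$ runs over $[r/2,r]$.

*Step 1: departure from the canard.* Put $\theta=t-jP-\vartheta_j$. Let $t_e>t_j$ be the first time at which $|u|=\eta^3$ or $\theta=0.6P$, and let $\theta_e$ be the value of $\theta$ there. On $[t_j,t_e]$ we have $s=\theta+O(\eta^2)$ and $t-\ell<t_j$.

Define $E(\theta)=\exp\big(\eta^{-1}\int_0^\theta a\big)$. If $\theta'$ lies between $0$ and $\theta$, then

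$$\tfrac12e^{c_1(\theta^2-\theta'^2)/\eta}\le E(\theta)/E(\theta')\le2e^{C\theta^2/\eta}. \tag{6}$$

By (4), this ratio exceeds $\varepsilon^{-3}$ whenever $\theta^2-\theta'^2\ge P^2/25$. In particular, $E\ge\varepsilon^{-3}$ at $t_j$ and outside $J_j$.

Equation (3) gives $|u|\le C\varepsilon$ for $\theta\le0$, and $|u|\le C\varepsilon E$ throughout. By (4) and (6), $\theta_e$ is bounded below by a positive constant. An exit through $|u|=\eta^3$ is therefore transversal, with $|\dot u|\asymp\eta^2$.

For $t\in J_j$ we have $t-\ell\in J_{j-N}$. Hence $y_\ell=g(\theta+\Delta)+O(\eta^2)$ and

$$Q=f\,[g(\Delta)-y_0]+O(|\theta|+\eta).$$

Elsewhere $Q$ is bounded. Variation of constants gives, for $\theta\ge0$,

$$\frac{u}{\varepsilon E}=f\,[g(\Delta)-y_0]\int_{t_j}^t\frac{dt'}{E}+O(\eta),\qquad\int_{t_j}^t\frac{dt'}E\asymp\sqrt\eta . \tag{7}$$

By (4), the bracket is at least $c$ for $|\Delta|=r$ and at most $-c$ for $|\Delta|=r/2$. These two solutions exit through $u=\eta^3$ and $u=-\eta^3$, respectively, with $\theta_e\le P/5$.

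Each kind of exit with $\theta_e<0.6P$ occurs on an open set of parameters. Take the component of positive exits that contains the end $|\Delta|=r$. Its other end belongs to neither open set, so $\theta_e\to0.6P$ there. We may thus restrict to a subinterval on which $u(t_e)=\eta^3$ and $\theta_e$ has range $[0.45P,0.55P]$.

*Step 2: stretching.* Put $D=\partial+\partial_t$, $S=Ds$ and $U=Du$. At $t_j$ we have $S=O(\varepsilon/\eta)$ and $U=O(\eta^3)$. Almost everywhere on $[t_j,t_e]$,

$$\dot S=O(|U|/\eta+\eta^2|S|)+\varepsilon Dp,\qquad
\dot U=\frac aηU+O\!\left(\eta^2|U|+\frac{|uS|}{\eta}\right)+\varepsilon DQ. \tag{8}$$

Let $M(t)=\sup_{[t_j,t]}(|S|+|U|)$. By (c) and (A3), $|Dp|+|DQ|\le C(\varepsilon^{-1/4}+M)$. On $J_j$, (c) and (5) give $Dy_\ell=g'(\theta+\Delta)+O(\eta)$ and $Ds_\ell=O(1)$. Therefore, on $J_j$,

$$DQ=fg'(\Delta)+O(|\theta|+\eta+M). \tag{9}$$

For $\theta\le0$ we have $a\le C\eta^2$. Gronwall's inequality for $|U|+\eta|S|$ then gives $M=O(\eta^2)$.

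Put $V=U/(\varepsilon E)$, so that $V(t_j)=O(\varepsilon^2)$. As long as $|V|\le1$, the first equation of (8) and (6) give

$$M\le C(\eta^2+\varepsilon E/\eta). \tag{10}$$

Since $|u|\le\min(\eta^3,C\varepsilon E)$, it follows that $|uS|/(\eta\varepsilon E)=O(\eta)$. Using (9) on $J_j$ and $E\ge\varepsilon^{-3}$ elsewhere, we obtain

$$\dot V=\frac{fg'(\Delta)+O(|\theta|)}{E}+O(\eta).$$

Thus $V=O(\sqrt\eta)$, and (10) holds up to $t_e$. As $|g'(\Delta)|\ge c$, we also have $|V(t_e)|\asymp\sqrt\eta$.

Put $\kappa=\partial\theta_e$. Differentiating $u(t_e)=\eta^3$ gives $U+\kappa\dot u=0$, whence

$$|\kappa|\asymp\eta^{-3/2}\varepsilon E(\theta_e),\qquad|\kappa|\ge\varepsilon^{-2}. \tag{11}$$

Let $s_0=s(t_e)$. The window $J_j$ ends at $\theta\le0.28P$. Hence (6), (10) and (11) yield

$$\frac{ds_0}{d\vartheta_j}=\kappa\,(1+O(\sqrt\eta)),\qquad
\sup_{t\le t_e}|\partial z|\le|\kappa|,\qquad
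\sup_{t\le jP+P/4}|\partial z|\le\varepsilon|\kappa|. \tag{12}$$

*Step 3: the jump.* Let $t_f=t_e+K\eta|\ln\eta|$. Compare $z(t_e+\cdot)$, and its derivative with respect to $s_0$, with the solution of Lemma 1. By (12) and $|\dot z|\le C/\eta$, the past values of this derivative are $O(1/\eta)$. The Gronwall factor on $[t_e,t_f]$ is a fixed power of $1/\eta$, and so is the bound on the second derivatives of the unperturbed field. Both differences are therefore $O(\varepsilon\eta^{-C})$, which is smaller than any power of $\eta$.

To pass from derivatives at a time moving with $t_e$ to derivatives at fixed time, subtract $(1+\kappa)\dot z$. At $t_f$ this gives

$$|u|\le2\eta^7,\quad s=s^*+o(1),\quad\frac{\partial u}\kappa=O(\eta^6),\quad
\frac{\partial s}\kappa=\frac{g'(s_0)}{g'(s^*)}-1+o(1). \tag{13}$$

Moreover $|\partial z|\le\eta^{-C}|\kappa|$ up to $t_f$.

*Step 4: return.* We have $t_{j+1}-t_e\in[0.17P,0.33P]$ and $s^*\le-0.44P$. As long as $|u|\le\eta^3$ on $[t_f,t_{j+1}]$, it follows that

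$$s=s^*+t-t_e+o(1)\le-0.1P,\qquad a\le-0.2c_1P.$$

By (3), $|u|\le2\eta^7$ on the whole interval, and $|u(t_{j+1})|\le\varepsilon^3+C\varepsilon\eta\le\varepsilon$.

Differentiate (1) and (3) with respect to $\vartheta_j$ and divide by $\kappa$. While $|\partial s/\kappa|\le4$, the equation for $\partial u/\kappa$ has a negative coefficient and forcing $O(\eta^6)$. So $\partial u/\kappa=O(\eta^6)$, and $\partial s/\kappa$ changes by only $O(\eta^5)$. The derivative estimates in (13) therefore persist up to $t_{j+1}$. Since $g'(s_0)/g'(s^*)<0$, we get $|\partial\vartheta_{j+1}|\ge|\kappa|$. Together with (12), this gives (c) at level $j+1$.

Finally,

$$\vartheta_{j+1}=\vartheta_j+\theta_e-s^*-P+o(1).$$

This is below $-0.05P$ for $\theta_e=0.45P$ and above $0.05P$ for $\theta_e=0.55P$. As $3r\le0.03P$, one more restriction gives (b). Condition (a) holds because $t_e$ lies beyond $J_j$. ∎

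*Proof of the Proposition.* Repeated use of Lemma 2 produces a tree of nested compact intervals. Each infinite branch gives a solution that stays in $\mathcal B$.

Along any branch, both signs are admissible at one or more of the levels $j$, $j+N$, $j+2N$. Suppose, for instance, that $+$ is not admissible at level $j$. Then $\vartheta_{j-N}\in[r,3r]$, and the sign $-$ gives $\vartheta_j\in[0,2.5r]$. If there is again no choice at level $j+N$, the sign is again $-$, and $\vartheta_{j+N}\in[-r,2r]$. Both signs are then admissible at level $j+2N$.

Every branch thus splits at least $Nk$ times in the first $3Nk$ steps, so there are at least $2^{Nk}$ branches of this length. If two of them separate at level $j$, their values of $\Delta$ differ by at least $r$. Their values of $s(t_j)$ or of $s(t_{j-N})$ then differ by at least $r/2$. For $j\le N$ the first alternative holds, since $\vartheta_{j-N}=0$. ∎

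## 3. Model of the reactor as an extension of the planar model

We take the model (5)–(10) of [1]. In place of the conversion $\alpha$ and the temperature $\Theta$ we use $A=1-\alpha$ and $T=1+\beta\Theta$, with coolant temperature $T_H=1+\beta\Theta_H$.

Balance equations

$$A_\tau+A_\xi=\frac{A_{\xi\xi}}{Pe_M}-\phi,\qquad
Le\,T_\tau+T_\xi=\frac{T_{\xi\xi}}{Pe_H}+\beta\phi+\delta(T_H-T), \tag{14}$$

$$\phi=(1-f)\,Da\,A^ne^{\gamma(1-1/T)}.$$

Boundary conditions

$$A-\frac{A_\xi}{Pe_M}=1-f+fA(1,\tau-\tau_d),\quad
T-\frac{T_\xi}{Pe_H}=1-f+fT(1,\tau-\tau_d)\quad\text{for }\xi=0, \tag{15}$$

$$A_\xi=T_\xi=0\quad\text{for }\xi=1. \tag{16}$$

Fix $0<f<1$, $Le\ge1$, $n\ge1$ and $\gamma>4T_H>0$. The values $f=0.7$, $Le=1$, $n=1.5$, $\gamma=15$, $T_H=0.9464$ of [1] are allowed. Put $Pe=\max(Pe_M,Le\,Pe_H)$.

Let $\mathcal A$ be the set of bounded solutions defined for all $\tau\in\mathbb R$ with $0\le A\le1$ and $T\ge\min(1,T_H)$. These are the motions that survive after transients. Give $\mathcal A$ the topology of locally uniform convergence, and let $h$ be the topological entropy of the time shift on it.

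The reactor has *stiffness at most* $\Lambda$ if all members of $\mathcal A$ take values in a compact rectangle on which the source term

$$F=\big(-\phi,\ [\beta\phi+\delta(T_H-T)]/Le\big)$$

is $\Lambda$-Lipschitz in some norm $\max(\rho|A|,|T|)$, $\rho>0$.

**Theorem 1.** *There is an absolute constant $c_*>0$ with the following property. Suppose that the stiffness is at most $\Lambda$, where $\Lambda\ge1$, and that*

$$Pe\le\frac{c_*}{\Lambda},\qquad 0\le\tau_d\le\frac{\ln(\Lambda/f)}{4\Lambda}.$$

*Then the flow on $\mathcal A$ embeds in a planar Lipschitz flow. Every recurrent solution is steady or periodic, and $h=0$.*

**Theorem 2.** *There is a constant $C_*=C_*(f,Le,n,\gamma,T_H)$ with the following property. For every sufficiently large $\Lambda$ there is a nonempty open set of parameters $(Da,\beta,\delta,Pe_M,Pe_H)$ on which $Pe\le c_*/\Lambda$, the stiffness is at most $\Lambda$ for all $\tau_d\ge0$, and*

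$$h\ge\frac{\ln2}{6\tau_*}\quad\text{for every}\quad\tau_d\ge\tau_*:=C_*\frac{\ln\Lambda}{\Lambda}.$$

By Theorem 1, the same reactors have $h=0$ for $\tau_d\le\tau_*/(4C_*)$. Since $\tau_*$ takes every sufficiently small value, this is the statement announced in the Introduction.

Both proofs split each component $Z$ of $(A,T)$ into its spatial mean $\bar Z$ and the deviation $w=Z-\bar Z$. Let $(L,\mu)=(1,Pe_M)$ for $A$ and $(L,\mu)=(Le,Le\,Pe_H)$ for $T$. Put $Z_{\rm in}=1-f+fZ(1,\tau-\tau_d)$. Testing (14)–(16) with $\cos k\pi\xi$ gives, for members of $\mathcal A$,

$$\frac{d\bar Z}{d\tau}=\bar F+\frac{Z_{\rm in}-Z(1,\tau)}L, \tag{17}$$

$$w(\xi,\tau)=\mu\int_0^\infty\!\Big\{\int_0^1\!\Big(GF+\frac{G_{\xi'}Z}L\Big)d\xi'
+\frac{G|_{\xi'=0}\,Z_{\rm in}-G|_{\xi'=1}\,Z(1)}L\Big\}dt . \tag{18}$$

In (18), $F$, $Z$ and $Z_{\rm in}$ are taken at time $\tau-\mu t$, and

$$G=2\sum_{k\ge1}e^{-\pi^2k^2t}\cos k\pi\xi\,\cos k\pi\xi'.$$

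Standard heat kernel estimates bound $|G|$ and $\int|G_{\xi'}|\,d\xi'$ by $Ct^{-1/2}e^{-2t}$. Formulas (17) and (18) also show that uniformly bounded families of solutions are equicontinuous. Thus $\mathcal A$ is compact.

*Proof of Theorem 1.* Let $d$ be the difference of two members of $\mathcal A$, and put

$$\|d\|=\sup_{\tau\le0,\ \xi}e^{4\Lambda\tau}|d(\xi,\tau)|<\infty.$$

By assumption, $\Lambda+1+fe^{4\Lambda\tau_d}\le3\Lambda$. Integrating (17) backwards from $0$ gives $\|\bar d\|\le|\bar d(0)|+\frac34\|d\|$. If $4\Lambda Pe\le1$, then (18) gives $\|d-\bar d\|\le C\,Pe\,\Lambda\|d\|$. For small $c_*$ this is at most $\frac18\|d\|$. Hence

$$\|d\|\le8|\bar d(0)|.$$

The two means therefore determine the past, and the right-hand side of (17) is a Lipschitz function of them. Extend this function to a Lipschitz vector field on $\mathbb R^2$. The means solve the resulting ordinary equation, so they also determine the future. This is the required embedding. The remaining assertions follow from the Poincaré–Bendixson theorem and the variational principle for entropy [16]. ∎

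*Proof of Theorem 2.*

*Step 1: scaling.* Parametrize $(Da,\beta,\delta)$ by positive numbers $(\varepsilon,\eta,m)$:

$$\delta=\frac{Le}{\varepsilon\eta},\qquad\beta=\frac{\gamma m\delta}{1-f},\qquad
Da=\frac{e^{-\gamma}m^{n-1}}{[\varepsilon(1-f)]^n}. \tag{19}$$

This is a homeomorphism of the positive octant. Put

$$\tau=\varepsilon t,\quad\tau_d=\varepsilon\ell,\quad T=\gamma X,\quad A=\varepsilon(1-f)Y/m,\quad X_H=T_H/\gamma<\tfrac14,\quad\psi=Y^ne^{-1/X}.$$

With the deviations omitted for the moment, (17) becomes

$$\dot X=\frac{\psi-X+X_H}\eta+\frac\varepsilon{Le}\Big(\frac{1-f}\gamma+fX_\ell-X\Big),\qquad
\dot Y=m-\psi+\varepsilon(fY_\ell-Y). \tag{20}$$

*Step 2: an exact canard.* Let $\varepsilon=0$ and $W=Y+\eta X$, so that $\dot W=m+X_H-X$. The curve $\dot X=0$ is

$$Y=\Phi(X)=\big[(X-X_H)e^{1/X}\big]^{1/n}.$$

It has a nondegenerate maximum at $X_*=(1-\sqrt{1-4X_H})/2>X_H$. On a fixed small interval around $X_*$ we seek an invariant curve $W=\Gamma(X)=\Phi+\eta X+\eta\omega(X)$, with $m=X_*-X_H+\nu$. On this curve

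$$\dot X=v=e^{-1/X}\big[(\Phi+\eta\omega)^n-\Phi^n\big]/\eta .$$

The function $v$ is smooth in $(X,\omega,\eta)$, and at $\eta=0$ it equals $B\omega$ with $B=n\Phi^{n-1}e^{-1/X}>0$. Invariance means

$$\eta\omega'=\Psi:=\frac{\nu-(X-X_*)}v-\Phi'-\eta. \tag{21}$$

For $\eta=\nu=0$ the solution is $\omega_0=-(X-X_*)/(B\Phi')$, which is smooth and positive. Along it,

$$\Psi_\omega=\frac{X-X_*}{B\omega_0^2},\qquad\Psi_\nu=\frac1{B\omega_0}>0.$$

Solve $\Psi_\omega\omega_1+\Psi_\nu\nu_1=\omega_0'-\Psi_\eta$. Evaluation at $X_*$ determines the constant $\nu_1$, and division then gives a smooth $\omega_1$. Writing $\omega=\omega_0+\eta\omega_1+\tilde\omega$ and $\nu=\eta\nu_1+\tilde\nu$, we obtain

$$\eta\tilde\omega'=\Psi_\omega\tilde\omega+\Psi_\nu\tilde\nu+\mathcal N.$$

For $|\tilde\omega|,|\tilde\nu|\le\eta$, the remainder $\mathcal N$ is $O(\eta^2)$ and has Lipschitz constant $O(\eta)$ in $(\tilde\omega,\tilde\nu)$.

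Require $\tilde\omega=0$ at both ends of the interval. For given $\mathcal N$ this determines $\tilde\nu$ through

$$\int(\Psi_\nu\tilde\nu+\mathcal N)\exp\Big(-\eta^{-1}\int_{X_*}^X\Psi_\omega\Big)dX=0,$$

so $|\tilde\nu|\le C\sup|\mathcal N|$. Integration from either end towards $X_*$ involves a kernel bounded by $\eta^{-1}e^{-c(X-X')^2/\eta}$. Hence $|\tilde\omega|\le C\eta^{-1/2}\sup|\mathcal N|$. The contraction principle now gives a solution, continuous in $\eta$, with $\omega'=O(1)$. Differentiating (21) gives $\omega''=O(1/\eta)$.

Along the curve we thus have $v\asymp1$, $v'=O(1)$ and $v''=O(1/\eta)$. Denote the resulting value of $m$ by $m_c$, and put $X_c=X_H+m_c=X_*+O(\eta)$.

*Step 3: reduction to (1).* Introduce

$$s=\int_{X_c}^X\frac{dX}v,\qquad y=\Gamma(X_c)-W,\qquad g(s)=\Gamma(X_c)-\Gamma(X).$$

Then $g'=X-X_c$, $g''=v$ and $u=\Gamma(X)-W$. Let $vb$ be the average of $\psi_Y>0$, at fixed $X$, over the segment between $W$ and $\Gamma(X)$. For $\varepsilon>0$ choose

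$$m=m_c+\varepsilon\big[(1-f)\Gamma(X_c)+fy_0\big]. \tag{22}$$

Direct substitution turns (20) into (1)–(2) with $R_1=R_2=0$. For a small fixed $\ell_0$, conditions (A1) and (A2) hold, and $\mathcal B$ lies in a fixed compact subset of $\{X>X_H,\ Y>0\}$. Impose (4) and

$$0<Pe<\varepsilon^4. \tag{23}$$

We now restore the deviations. For a prescribed past of the means, regard (18) as an equation for $w$. In the variables $X,Y$, its right-hand side and the derivative of that side are $O(Pe/(\varepsilon\eta))$, uniformly in $\ell$. By contraction, $w$ is a $C^1$ functional of the past of the means, with $C^1$ norm $O(\varepsilon^3/\eta)$. Its insertion into (17) changes (20) by $O(\varepsilon^3/\eta^2)$ in $C^1$. This is a remainder of the form allowed by (A3).

Conversely, suppose that the means solve the corrected equation for $t\ge2\ell_0$. Then all cosine coefficients of $\bar Z+w$ satisfy the tested equations, so $\bar Z+w$ solves (14)–(16) for these times.

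*Step 4: entropy.* For $\tau_d\ge\varepsilon\ell_0$, apply the Proposition. Let $\mathcal K$ be the closure of all forward shifts of the resulting functions $\bar Z+w$. It is compact by (18) and the Lipschitz bound. Since $s$ is a continuous function of the mean temperature, the shift on $\mathcal K$ has entropy at least

$$\frac{N\ln2}{3\varepsilon\ell}\ge\frac{\ln2}{6\varepsilon\ell_0} \tag{24}$$

per unit of $\tau$. By the variational principle, this entropy is carried by the intersection of all forward shifts of $\mathcal K$. That set consists of solutions defined on $\mathbb R$ with $0<A<1$ and $T>T_H$. So $h$ obeys the bound (24).

*Step 5: stiffness.* Consider any member of $\mathcal A$, for any $\tau_d\ge0$. Put

$$m'=\frac m{1-f},\qquad k_0=e^{-\gamma/\min(1,T_H)},\qquad K_0=\max(1,2m'/k_0).$$

The concentration satisfies $Y_t=\varepsilon(Y_{\xi\xi}/Pe_M-Y_\xi)-\psi$ with $\psi\ge k_0Y^n$. Since $A\le1$, at the inlet $Y-Y_\xi/Pe_M\le m'/\varepsilon$. Therefore

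$$K_0+\frac{m'Pe_M}{2\varepsilon}(1-\xi)^2+(\sup Y)\,e^{-k_0(t-t')}$$

is an upper solution for $t\ge t'$. Letting $t'\to-\infty$ gives $Y\le K_0+1$.

Next, $X\le X_1:=\max\big(1/\gamma,\ X_H+(K_0+1)^n\big)$. Otherwise $X_2=\max\big(X_1,\ (1-f)/\gamma+f\sup X\big)$ would be smaller than $\sup X$, while $X_2+(\sup X)e^{-(t-t')/\eta}$ would be an upper solution for every $t'$.

Thus $(X,Y)$ lies in a fixed rectangle. The stiffness is at most $C_1/(\varepsilon\eta)$, with $C_1$ depending only on the fixed parameters.

*Step 6: choice of parameters.* Given a large $\Lambda$, choose $\eta$ and $\varepsilon=e^{-3c_0/(4\eta)}$ so that $2C_1/(\varepsilon\eta)=\Lambda$. Then $\ln\Lambda\ge3c_0/(4\eta)$, and hence

$$\varepsilon\ell_0<C_*\frac{\ln\Lambda}\Lambda,\qquad C_*=\frac{3C_1\ell_0}{c_0}.$$

Also $\varepsilon^4<c_*/\Lambda$ and $C_1/(\varepsilon\eta)<\Lambda$. These inequalities, (4) and (23) are open conditions that do not involve $\tau_d$. By (19) and (22) they define a nonempty open set of reactors, and (24) gives the stated entropy bound. ∎

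## 4. Concluding remarks

No positive delay is small enough to be neglected for all reactors of the form (14)–(16). Among reactors of stiffness at most $\Lambda$ with $Pe\le c_*/\Lambda$, the infimum $\tau_{\min}$ of the delays that generate chaos satisfies

$$\frac{\ln(\Lambda/f)}{4\Lambda}\le\tau_{\min}\le C_*\frac{\ln\Lambda}{\Lambda}$$

for large $\Lambda$. The delay should therefore be compared with the kinetic time $1/\Lambda$, enlarged by a logarithmic factor, rather than with the residence time. In the reactors constructed here, chaos persists for all larger delays. The same proofs with $w=0$ cover the stirred tank with delayed recycle.

The construction needs small Péclet numbers and large, finely adjusted values of $Da$, $\beta$ and $\delta$. It does not verify the particular diagrams computed in [1] for $Pe_M=Pe_H=100$, and it does not show that the chaotic set is attracting.
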